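# Flux does not generate absolutely continuous sub-bands in the $b=3$ Sierpinski gasket

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tight binding spectrum of the $b=3$ Sierpinski gasket has been reported, on numerical grounds, to acquire absolutely continuous sub-bands when a magnetic flux threads its plaquettes. We prove that the spectrum has zero Lebesgue measure for every flux and every choice of the on-site energies. The condition that selects flat-band states at zero flux becomes, in a field, the condition for reflectionless propagation along the edges of the gasket. Deviations from it are marginal under renormalization, and we show that they destroy the propagation at almost every energy. At almost every energy the two-terminal transmission decays exponentially with the side of the sample.

## I. Introduction

Electrons on a Sierpinski gasket have a highly fragmented spectrum, which real space renormalization (RSRG) describes exactly [1]. Without a field, the point spectrum of the ordinary gasket and the density of states of general nested fractals are understood rigorously [2,3]. A magnetic flux adds a phase to the recursion and makes it much harder to analyse [4]. For the $b=2$ gasket, Chen and Guo [5] described the spectra of the finite generations at all fluxes, and proved that the infinite lattice has pure point spectrum at integer and half-integer fluxes.

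At other fluxes, numerical work has repeatedly suggested continua of extended states on gaskets and related networks [6–9]. Wang [10], on the other hand, found a slow decrease in the number of states as the required localization length grows.

Nandy, Pal and Chakrabarti [8] constructed an infinite family of flat-band states on the $b=3$ gasket. They went on to report that a flux generates absolutely continuous sub-bands. Their evidence was a smooth local density of states, a hopping integral that keeps oscillating under the RSRG, and high transmission through finite samples.

Here we settle the question for their model: at no flux is there any absolutely continuous spectrum. To our knowledge the measure of this spectrum had not been determined beyond the time-reversal invariant fluxes.

The proof has two parts. We first show that a continuum would have to be carried by almost reflectionless chiral channels, of the kind seen numerically in fractals in Refs. [11,12]. We then show that such channels cannot survive on a set of energies of positive measure. The general tools are classical. Section III A adapts the value distribution idea of Breimesser and Pearson [13], averages over energy are taken with Brownian motion [14], and recurrence is proved with Lyapunov functions in the manner of Lamperti [15].

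Section II contains the model, the theorem and the recursion. Section III locates a possible continuum, Section IV studies the flow near it, and Section V excludes it. Section VI treats transport, and Section VII concludes.

## II. The Hamiltonian and the RSRG scheme

### A. The model and the result

A cell of level $0$ is an upright triangle. A cell of level $n+1$ consists of six cells of level $n$. By an *infinite gasket* we mean a graph which, for every $n$, is a union of level-$n$ cells meeting only at corners, with at most three cells at a corner. The *wedge* is the increasing union of cells with a common apex. Joining two or three wedges at their apex produces the sites that survive all decimations in Ref. [8].

The Hamiltonian is
$$H=\sum_i\epsilon_i\,c_i^\dagger c_i+t_b\sum_{\triangle}\sum_{l=1}^{3}\left(e^{i\gamma}c_l^\dagger c_{l+1}+\text{h.c.}\right),\qquad \gamma=\frac{2\pi\Phi}{3\Phi_0}.$$
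The second sum runs over level-$0$ cells, with corners numbered anticlockwise, and $t_b\neq0$ is real. The potential equals $\epsilon_2$, $\epsilon_4$ or $\epsilon_6$ according to the coordination number. Every bond carries the same Peierls phase, as in Ref. [8].

**Theorem.** *For all real $\Phi,\epsilon_2,\epsilon_4,\epsilon_6$, the spectrum of $H$ on any infinite gasket has Lebesgue measure zero. In particular it contains no interval and has no absolutely continuous part.*

### B. The recursion

Let $z$ be a complex energy. Assign $(z-\epsilon_4)/2$ to each corner of a cell and eliminate its interior sites from $z-H$. By rotational symmetry the resulting $3\times3$ matrix has the form
$$(\Lambda\psi)_l=a\psi_l+t\psi_{l+1}+\tilde t\psi_{l-1}.$$
At level $0$ we have $a=(z-\epsilon_4)/2$, $t=-t_be^{i\gamma}$ and $\tilde t=-t_be^{-i\gamma}$. The decimated operator is the sum of the cell matrices, plus
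$$\delta(z)=z-\epsilon_6-\tfrac32(z-\epsilon_4)$$
at sites of coordination six, with a similar correction at sites of coordination two.

With $\omega=e^{2\pi i/3}$, the eigenvalues of $\Lambda$ are
$$\lambda_k=a+\omega^kt+\omega^{-k}\tilde t,\qquad k=0,\pm1 .$$
They are real rational functions of $z$, and $\operatorname{Im}\lambda_k\ge\frac12\operatorname{Im}z$ in the upper half plane. In particular they are Herglotz functions.

Primes will denote the next level. Put
$$p=t\tilde t,\qquad D=4a^2-p,\qquad \Pi=2ap-t^3-\tilde t^3,\qquad a_6=3a+\delta .$$
Consider the sector in which a rotation multiplies amplitudes by $\omega^k$. Place the amplitude $1$ on a corner, $A,B$ on its neighbours and $O$ on the centre. Then
$$\begin{pmatrix}2a&(1+\omega^k)t\\(1+\omega^{-k})\tilde t&2a\end{pmatrix}\binom AB=-(1+O)\binom{\tilde t}{t},\qquad \lambda_k'=a+tA+\tilde tB .$$
Here $O=0$ for $k=\pm1$, and $a_6O+3(tA+\tilde tB)=0$ for $k=0$. Solving,
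$$\lambda'_\pm=a-\frac{4ap+\omega^{\mp1}t^3+\omega^{\pm1}\tilde t^3}{D},\qquad
\lambda_0'=a-\frac{a_6\Pi}{2(a^2-p)a_6-3\Pi}.\tag{1}$$
The $2\times2$ matrix above has positive imaginary part. Hence
$$-\frac1a,\qquad-\frac1{a_6},\qquad-\frac{2a}D,\qquad-\frac a{a^2-p}\tag{2}$$
are all Herglotz functions.

Let $m(z)$ be obtained by eliminating every site of the wedge except its apex, which is again assigned $(z-\epsilon_4)/2$. The local Green's functions at the junctions of two and three wedges are $1/2m$ and $1/(3m+\delta)$. Since the resolvent decays exponentially, $\lambda_k^{(n)}(z)\to m(z)$ for $\operatorname{Im}z>0$.

Write $\tau=|t|+|\tilde t|$. If $a$ and $a_6$ are bounded away from zero and $\tau$ is small, a Neumann series gives
$$|m-a|\le C\tau^2,\qquad |a'-a|\le C\tau^2,\qquad \tau'\le C\tau^3 .\tag{3}$$
Throughout, $c$ and $C$ are positive constants, and $\asymp$ means equality up to such factors.

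### C. The flat-band condition as a matching condition

For $t\tilde t\ne0$ define $\nu=t/\tilde t$ and
$$w=a-\frac{t^2}{\tilde t}=\kappa(x+i),\qquad \tilde w=a-\frac{\tilde t^2}{t}=\kappa(x-i).$$
Then
$$\frac{\lambda_k-w}{\lambda_k-\tilde w}=\omega^{-k}\nu,\qquad \Pi=2\kappa xp .\tag{4}$$
At a real energy, Eq. (4) says that the cell is a perfect circulator: a wave entering one corner leaves through the next. A junction of two cells reflects this wave with probability $y=x^2/(1+x^2)$. We call a cell *matched* if $\Pi=0$.

Introduce
$$v=\nu^3\frac{1+ix}{1-ix},\qquad g_0=\frac{3x+\delta/\kappa-3i}{3x+\delta/\kappa+3i},\qquad g_\pm=\omega^{\pm1},\qquad \beta_k=1-(1+\omega^{-k})y .$$
With $\xi=i(1+\nu^3)/(1-\nu^3)$ we have $a=\kappa(x+\xi)$, $p=\kappa^2(\xi^2+1)$, $t^3=\kappa p(\xi-i)$ and $\tilde t^3=\kappa p(\xi+i)$. Substitution in Eq. (1) gives the exact formulas
$$s_k:=\frac{\lambda_k'-w}{\lambda_k'-\tilde w}=\omega^{-k}v\,\frac{\beta_{-k}-g_kv}{1-\beta_kg_kv},\tag{5}$$
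$$\Psi:=\frac\Pi D=\frac{2\kappa xv}{(1+x^2)(1+v^2)+(1+2x^2)v}.\tag{6}$$
As long as the denominators in Eq. (1) do not vanish, a matched cell stays matched, with
$$t'=t^3/D,\qquad\tilde t'=\tilde t^3/D,\qquad w'=w,\qquad \nu'=\nu^3 .\tag{7}$$

At zero flux, $\Pi=0$ is the flat-band condition $E=\epsilon_{4,n}-2t_n$ of Ref. [8], in its notation. At level $0$ and arbitrary flux it reads
$$E=\epsilon_4-2t_b\cos(2\pi\Phi/\Phi_0),$$
which at $\Phi=\Phi_0/4$ is the fixed point $E=0$ found there. Along a real matched orbit $|t|=|a-w|\ge|\kappa|$, so the hopping never decays if $\kappa\neq0$. The question is whether this behaviour can extend to a set of positive measure.

## III. Where a continuum could lie

### A. Energies with zero local density of states

Let $\mathcal A$ be the set of real $E$ at which $m(E+i0)$ exists, is finite, and has positive imaginary part.

**Lemma 1.** *Almost every $E\notin\mathcal A$ lies outside the spectrum of every infinite gasket. At these energies $\tau_n\le Ce^{-c3^n}$ for large $n$, with constants depending on $E$.*

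*Proof.* The bounded analytic functions $(\lambda_k^{(n)}-i)/(\lambda_k^{(n)}+i)$ converge to $(m-i)/(m+i)$ in the upper half plane. Their boundary values therefore converge weakly in $L^2(\mathrm dE/(1+E^2))$. Off $\mathcal A$, both the sequence and its limit have modulus one almost everywhere, so the convergence there is strong. Along a subsequence, $a_n\to m(E)$ and $\tau_n\to0$ for almost every $E\notin\mathcal A$.

The diagonal entries of the decimated operator then tend to boundary values of inverse Green's functions, which are nonzero almost everywhere. The decimated operator is thus diagonally dominant for some $n$, and hence invertible. So is $E-H$, unless $E$ is one of the countably many eigenvalues of the interiors of cells. The decay follows from Eq. (3). ∎

It remains to prove that $|\mathcal A|=0$. **Assume until the end of Section V that $|\mathcal A|>0$.**

### B. Averaging over energy

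Let the complex energy perform a Brownian motion until it reaches the real axis. A holomorphic function $X$ evaluated along the path is a time-changed planar Brownian motion. We use three standard facts [14].

- **(B1)** If $\operatorname{Im}X\ge0$ throughout, then $P(\sup|X-X_0|>R)\le C\operatorname{Im}X_0/R$.
- **(B2)** If $\operatorname{Im}X$ is a uniformly integrable martingale and $q>1$, then $\mathbb E\sup|X-X_0|^q\le C_q\,\mathbb E|\operatorname{Im}X_{\rm end}|^q$. This is the Burkholder–Davis–Gundy inequality, since the real and imaginary parts have equal quadratic variation.
- **(B3)** A Herglotz function converges along almost every path to its boundary value at the endpoint.

Choose $(E_*,m_*)$ in the essential range of $E\mapsto(E,m(E+i0))$ on $\mathcal A$ such that $\operatorname{Im}m_*>0$, $\delta(E_*)\neq0$, and
$$g_*=\frac{\delta(E_*)-3m_*}{\delta(E_*)+3m_*}\quad\text{is not a root of unity.}$$
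This is possible because $m=(z-\epsilon_4)/2-2t_b^2/z+\dots$ is not a multiple of $\delta$. By the boundary uniqueness theorem, $(\delta-3m)/(\delta+3m)$ therefore takes any given value only on a null set.

For small $\eta$ let
$$\Omega_\eta=\{z:\ \operatorname{Im}z>0,\ |z-E_*|<\eta,\ |m(z)-m_*|<\eta\}.$$
Let $Q_\eta(z)$ be the probability that the path from $z$ leaves $\Omega_\eta$ before reaching the real axis. By (B3), $Q_\eta<1$ somewhere. Lévy's zero–one law then gives $\inf Q_\eta=0$.

### C. A continuum forces matching

**Lemma 2.** *Let $z\in\Omega_\eta$ and $|\lambda_\pm^{(n+1)}(z)|\le M_0$. Along the path stopped on leaving $\Omega_\eta$,*
$$\mathbb E\sup|\Psi_n-\Psi_n(z)|\le C(M_0)\,Q_\eta(z)^c,$$
*uniformly in $n$ and in small $\eta$.*

*Proof. Step 1.* We show that
$$|\operatorname{Im}\Psi|^2\le\operatorname{Im}\lambda_+'\,\operatorname{Im}\lambda_-'.\tag{8}$$
The real rational function $\Psi(z)$ vanishes at infinity and has only real poles. By partial fractions and the Cauchy–Schwarz inequality, it suffices to show that these poles are simple, with $(\operatorname{Res}\Psi)^2\le\operatorname{Res}\lambda'_+\operatorname{Res}\lambda'_-$.

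Suppose that $\Lambda$ is finite at a zero of $D$. If $a=0$ there, then $\Lambda=0$, and by homogeneity $\Psi$ has no pole. Otherwise the zero is simple, by Eq. (2), and the identity
$$(\lambda_+'-a)(\lambda_-'-a)=\Psi^2+3p^2/D$$
gives equality of the two sides.

At a pole of $\Lambda$, put $S_\pm=\sum_k\lambda_k^2\lambda_{k\pm1}$ and $e_3=\lambda_0\lambda_+\lambda_-$. Then
$$9D\lambda'_\pm=5S_\pm+2S_\mp+15e_3,\qquad 9\Pi=S_++S_--6e_3 .$$
For a nonzero triple of nonnegative $\lambda_k$, this shows that $0\le\Psi\le\lambda'_\pm$, with $D>0$. These functions are homogeneous of degree one, and the residues of the $\lambda_k$ have a common sign. Hence Eq. (8) holds.

*Step 2.* At any level put $T=\min\operatorname{Im}\lambda_\pm$ and $M=\max|\lambda_\pm|$. We show that in $\Omega_\eta$
$$T\le C(1+M)^{4/5}.\tag{9}$$
Let $\psi$ be the decaying solution on the decimated wedge that equals $1$ at the apex. On each cell write $\psi=\bar\psi+\psi_\perp$, where $\bar\psi$ is the mean over the three corners. We have
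$$m=\sum_{\rm cells}\langle\psi,\Lambda\psi\rangle+\delta\sum_{\text{sixfold sites}}|\psi|^2 .$$
Since $\operatorname{Im}\Lambda\ge\frac12\operatorname{Im}z=-\operatorname{Im}\delta$, the last term cancels at most a third of the imaginary part of the first. Thus $\sum|\psi_\perp|^2\le C/T$.

It follows that $|\psi-1|\le1/100$ within graph distance $cT$ of the apex. For large $T$ this region contains at least $cT^{3/2}$ six-cell blocks, because $\log6/\log3>3/2$.

In each such block, the equation at an interior fourfold site gives $|\lambda_0|\le CM\max|\psi_\perp|$. The equation at the centre then gives $|\delta|\le CM\max|\psi_\perp|$. As $|\delta|\ge c$, we obtain $cT^{3/2}/M^2\le C/T$, which is Eq. (9).

*Step 3.* Equations (8) and (9) give $|\operatorname{Im}\Psi_n|\le C(1+M_{n+1})^{9/10}$. By (B1), $\sup M_{n+1}$ has finite moments of every order below one. Moreover $\operatorname{Im}\Psi_n$ ends at zero unless the path leaves $\Omega_\eta$. Apply (B2) with $q=21/20$, and then Hölder's inequality. ∎

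**Lemma 3.** *The number $m_*$ equals $i\kappa_*$ with $\kappa_*>0$. Moreover, after possibly interchanging $t$ and $\tilde t$, the following holds for every $l$. There is a sequence of points tending to $E_*$, along which $Q_\eta\to0$ for each fixed $\eta$, and at which some $l+1$ consecutive levels converge to matched cells with $\kappa=\kappa_*$. The last of these cells has $c\le|\nu|\le1/2$, with $c$ independent of $l$.*

*Proof.* Take $\eta\to0$ and starting points with $Q_\eta\to0$. For each starting point choose $n$ so large that all levels from $n-l$ upwards have $\Lambda$ within $\eta$ of $m$ times the identity.

With probability tending to one, the path stays in $\Omega_\eta$, and both $Q_\eta$ and $\Psi_{n-l},\dots,\Psi_n$ remain $o(1)$. For $Q_\eta$ this is the martingale maximal inequality, and for $\Psi$ it is Lemma 2. By (B1), with probability at least $1/2$, the $\lambda_k$ and the functions (2) at these levels also stay below a constant depending only on $l$.

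Take a path with all these properties and fix a small $\bar\tau$. While $\tau_n\le\bar\tau$, Eq. (3) keeps $a_n$ near $m_*$. Since $a_n$ becomes real at the end of the path, there is a first point at which $\tau_n=\bar\tau$. Pass to a subsequence along which the $l+1$ cells at these points converge.

The denominators in Eq. (1) stay away from zero, so the limit is an orbit of matched cells. The last cell has $\tau=\bar\tau$, and hence $t\tilde t\ne0$ throughout. The recursion is symmetric in $t$ and $\tilde t$, so we may assume $|t|\le|\tilde t|$ in the last cell. Then $|\nu|\asymp\bar\tau$ there. Iterating Eqs. (3) and (7) forwards shows that $w=m_*$.

By Eq. (7), the first cell also has $w=m_*$, and its $|\nu|$ tends to $1$ as $l\to\infty$. Writing $\nu=e^{2i\phi}$, its eigenvalues are $im_*\cot(\phi-\pi k/3)$. For real $\phi$, one of these cotangents lies in $[\frac14,4]$ and another in $[-4,-\frac14]$. Since every $\operatorname{Im}\lambda_k\ge0$, letting $l\to\infty$ forces $\operatorname{Re}m_*=0$. ∎

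## IV. The flow near a matched cell

### A. One step

Call a level *chiral* at $z$ if $|x|$, $|\kappa-\kappa_*|$ and $|z-E_*|$ are at most $\varepsilon$. With $\nu=e^{2i\phi}$, put
$$\theta=3\phi+\tfrac32\arctan x,\qquad h=\operatorname{Im}\theta,\qquad j=|\operatorname{Im}x|+|\operatorname{Im}\kappa|+\operatorname{Im}z,\qquad d=\min_k|1-g_kv| .$$
Note that $v=e^{2i\theta-i\arctan x}$. Define $\vartheta_k$ by $\lambda_k=-\kappa_*\cot\vartheta_k$.

**Lemma 4.** *At a chiral level $j\le Ch$. If $h$ is below a fixed small constant, then also $h\asymp\sum_k\operatorname{Im}\vartheta_k$.*

*Proof.* Put $\phi_k=\phi-\pi k/3$, so that $\lambda_k=\kappa(x-\cot\phi_k)$. At $x=0$, $\kappa=\kappa_*$ and real $\phi$,
$$\mathrm d\vartheta_k=\tfrac13\,\mathrm d\theta-\tfrac12\cos2\phi_k\,\mathrm dx-\tfrac12\sin2\phi_k\,\mathrm d\kappa/\kappa_* .$$
This differential is invertible, and $\sum_k\mathrm d\vartheta_k=\mathrm d\theta$. Each $\operatorname{Im}\vartheta_k$ is positive. Also $\operatorname{Im}z\le2\operatorname{Im}\lambda_k$, and at least one $\lambda_k$ is bounded. Both claims follow when $|h|$ is small.

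If $h$ exceeds a fixed constant, $j\le3\varepsilon$ suffices. If $-h$ exceeds it, the $\lambda_k$ would lie in the lower half plane. ∎

Define
$$f(v)=f_0+i\sum_kr_k\frac{1+g_kv}{1-g_kv},\qquad r_0=-\tfrac23(g_0+g_0^{-1}),\quad r_\pm=\tfrac16,\quad f_0=-\tfrac{2i}3(g_0-g_0^{-1}).$$
At a chiral level $g_0=g_*+O(\varepsilon)$, and $|g_*|=1$. As $g_*$ is not a root of unity, the three poles of $f$ are separated and $r_0$ is bounded away from zero. So is $f(0)=-\frac i3(4g_0-1)$.

**Lemma 5.** *There is a constant $K$ with the following property. For small $\varepsilon$, at a chiral level with $d\ge K|x|^2$, the new variables are holomorphic in $(x,\kappa,\theta,z)$ and real for real arguments. They satisfy*
$$\theta'=3\theta+O(|x|^2/d),\qquad \kappa'=\kappa+O(|x|^2/d),\tag{10}$$
$$F:=x'/x=1+xf(v)+O\!\left(|x|^2/d+|x|^3/d^2\right).\tag{11}$$
*Moreover*
$$F=e^\Gamma\prod_k\frac{1-e^{2i\chi_k}g_kv}{1-g_kv},\qquad|\Gamma|\le C(|x|+|x|^2/d),\tag{12}$$
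*where $\chi_k=-r_kx+O(|x|^2)$ is holomorphic in $(x,\kappa,z)$ and real for real arguments.*

*Proof.* By Eq. (5), $s_k=\omega^{-k}v(1+\sigma_k)$, where
$$\sigma_k=-y\,\frac{(1+\omega^k)(1+\omega^{-k}g_kv)}{1-\beta_kg_kv}=O(|x|^2/d).$$
The implicit function theorem solves the three equations
$$\frac{1+\sigma_k-\omega^k\mathsf a}{1-\omega^{-k}\mathsf b(1+\sigma_k)}=\mathsf c,$$
with $\mathsf a=\frac13\sum\omega^{-k}\sigma_k$, $\mathsf b=-\frac13\sum\omega^k\sigma_k$ and $\mathsf c=1+\frac13\sum\sigma_k$, up to $O(|\sigma|^2)$. At $v=0$ the solution is exactly $(-y,0,1-y)$. Hence $W=v\mathsf a$ and $\tilde W=\mathsf b/v$ are holomorphic, and the error bounds persist near $v=0$ by the maximum principle.

The equations say that $(s_k-W)/(1-\tilde Ws_k)=\omega^{-k}v\mathsf c$. Comparison with Eq. (4) gives
$$x'=\frac{x(1-W)(1-\tilde W)+i(W-\tilde W)}{1-W\tilde W},\quad
\kappa'=\frac{\kappa(1-W\tilde W)}{(1-W)(1-\tilde W)},\quad
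\nu'=v\mathsf c\,\frac{1-\tilde W}{1-W}.$$
This proves Eq. (10). The leading part of $x'-x$ is $\frac i3\sum_k\sigma_k(\omega^{-k}v+\omega^k/v)$, whose partial fraction expansion to order $x^2$ is $x^2f(v)$. This proves Eq. (11). Real arguments give real $\lambda'_k$, and hence real new variables.

Near a pole put $\zeta=1-g_kv$. Then
$$\zeta F=\zeta+2ir_kx+O\!\left(|x\zeta|+|x|^2+|x|^3/|\zeta|\right).$$
For large $K$, Rouché's theorem gives exactly one zero in the annulus $K|x|^2<|\zeta|<c$, at $\zeta=-2ir_kx+O(|x|^2)$. It defines $\chi_k$. For real parameters it lies on $|v|=1$, by reflection symmetry. Dividing out this zero gives Eq. (12), where the maximum principle is used within distance $|r_kx|/2$ of the zero. ∎

Near a pole, $|x'-x|\asymp|x|^2/d$. Therefore, if $\varepsilon\ll1/K$ and the next level is also chiral, then $|x|^2/d=O(\varepsilon)$. In particular a moving point cannot reach $d=K|x|^2$ while both levels remain chiral.

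### B. Many steps

Call a step *resonant* if $d<d_0$, and *regular* otherwise. A *chain* at $z$ is a string of chiral levels $n_0,\dots,N$ with $x\ne0$, whose steps obey $d\ge K|x|^2$ and whose first $J$ steps are regular.

We fix $J$ large, then $d_0$ small, then $\varepsilon$ small. Since $g_*$ is not a root of unity, no pole of $f$ returns to a pole under $v\mapsto v^3$. By Eq. (10), we may therefore arrange that a step with $d<2d_0$ is followed by $J$ steps with $d\ge2d_0$.

**Lemma 6.** *Put $\rho=h/|x|$. In a chain,*
$$h_{n+l}\ge c(3/2)^lh_n,\qquad\rho_{n+l}\ge c(3/2)^l\rho_n,$$
$$|F-1|\le C|x|/d\le C(\rho^{-1}+|x|),\qquad |F|\ge c\min(1,\rho).$$

*Proof.* In a regular step, $\theta'-3\theta$, $x'-x$ and $\kappa'-\kappa$ are $O(|x|^2)$, holomorphic, and real for real arguments. By Lemma 4 their imaginary parts are $O(\varepsilon h)$. Thus $h$ and $\rho$ at least double, and $j'\le j+O(\varepsilon h)$. At every resonant step, consequently,
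$$j\le\left(C2^{-J}+O(\varepsilon)\right)h .$$

In a resonant step write $g_kv=e^{2i\alpha}$ for the nearby pole, so that $|\alpha|\asymp d$. Because $j\ll h$, both $\operatorname{Im}\alpha$ and $\operatorname{Im}(\alpha+\chi_k)$ lie in $[h/2,2h]$. By Eq. (12),
$$|F|\asymp|\alpha+\chi_k|/|\alpha| .$$
Together with Eq. (11), this gives the bounds on $F$.

To estimate $h'$ we use the identity
$$1-\left|\frac{\bar\beta-u}{1-\beta u}\right|^2=\frac{(1-|\beta|^2)(1-|u|^2)}{|1-\beta u|^2}.$$
In Eq. (5) we have $\beta_{-k}=\bar\beta_k+O(|x|j)$ and $1-|\beta_k|^2=|1+\omega^k|^2|x|^2(1+O(\varepsilon))+O(|x|j)$. Therefore $\sum_k(1-|s_k|^2)$ is comparable to $h(1+|x|^2/d^2)$, apart from an error $O(j+j|x|/d)$.

Replacing $x$ and $\kappa$ by their real parts in the definition of $s_k$ costs $O(j)$, and makes $1-|s_k|^2\asymp\operatorname{Im}\vartheta'_k$. The errors are absorbed since $j\ll h$. Lemma 4 then gives
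$$h'\asymp h(1+|x|/d)^2,\qquad \rho'\ge c\left(\rho+\frac h{|\alpha|}+\frac h{|\alpha+\chi_k|}\right),\tag{13}$$
with constants independent of $J$ and $d_0$. A resonant step thus loses at most a fixed factor, which the $J$ regular steps more than repay. ∎

The poles of $f$ may have residues of either sign. To count the sign changes of $\operatorname{Re}x$ in spite of this, we weight each pole by $\varsigma_k=\operatorname{sgn}\operatorname{Re}r_k$ and set
$$\mathcal L=\sum_k\varsigma_k\left[\operatorname{Log}(1-e^{2i\chi_k}g_kv)-\operatorname{Log}(1-g_kv)-i\chi_k\right].$$
In a chain the arguments of these principal logarithms avoid the negative axis. Near a pole this follows from $\operatorname{Im}\alpha>0$ and $\operatorname{Im}(\alpha+\chi_k)>0$. Elsewhere it follows from $|g_kv|\le1+O(\varepsilon)$. So $\mathcal L$ is holomorphic in $z$.

**Lemma 7.** *Suppose a chain has $\rho_{n_0}\le1$ and $1\le h_N\le X^{-4}$, where $X=|x_N|$. Then*
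$$j_n\le CX,\qquad\sum_nj_n\le CX\log\frac1X,\qquad\Big|\operatorname{Im}\sum_{n<N}\mathcal L_n\Big|\le C .$$
*Levels with $h_n\ge1$ have $x_n=x_N\left(1+O(X\log\frac1X)\right)$.*

*Proof.* Let $n_1$ be the last level with $\rho\le1$. By Lemma 6 there are at most $C\log(1/X)$ levels above it. Those with $h\ge1$ have $F=1+O(|x|)$, which proves the last claim. Those with $h<1$ have $|x|\le h$. Lemma 6 therefore gives
$$\sum_{n>n_1}|x_n|/d_n\le C,\qquad |x_n|\asymp X\quad(n>n_1).$$

The lower bound on $F$ at level $n_1$ gives $h_{n_1}\le CX$. Hence $j_n\le C(2/3)^{n_1-n}X$ for $n\le n_1$.

At step $n_1$ there are two cases. If $|x|/d$ is bounded, then $j'\le Ch'\le CX$, by Eq. (13) in the resonant case. If it is large, then $|\kappa'-\kappa|\le C|x|^2/d\le C|x'|\le CX$. All later steps together change $\kappa$ by at most $CX$. This proves both bounds on $j$.

Always $|\operatorname{Im}\mathcal L|\le C\min(1,|x|/d)$. So the steps above $n_1$ contribute a bounded amount to the last sum. So do the boundedly many remaining steps at which $\rho$ or $\rho'$ exceeds a small constant.

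All other steps may be taken to form an initial segment, on which $x$ and $x'$ make small angles with the real axis, by Lemma 4. There a nonresonant pole contributes $O(h)$ to $\operatorname{Im}\mathcal L$. A resonant pole contributes
$$\varsigma_k\left[\arg\sin(\alpha+\chi_k)-\arg\sin\alpha\right].$$
By Eq. (13), each argument lies within $C\rho'$ of $0$ or $\pi$. By Eq. (12), the two choices differ exactly when $\operatorname{Re}x$ changes sign. In that case the bracket is close to $-\pi\operatorname{sgn}\operatorname{Re}\chi_k=\pi\varsigma_k\operatorname{sgn}\operatorname{Re}x$. Thus
$$\operatorname{Im}\mathcal L_n=\frac\pi2\left(\operatorname{sgn}\operatorname{Re}x_n-\operatorname{sgn}\operatorname{Re}x_{n+1}\right)+O(\rho_n+\rho_{n+1}).$$
The main terms telescope and the errors are geometrically summable. ∎

## V. Absence of the continuum

Fix $\eta=\varepsilon/10$, and write $\Omega$ and $Q$ for $\Omega_\eta$ and $Q_\eta$. For a chain reaching $h\ge1$, let $\ell=\log(1/|x|)$ at its first level with $h\ge1$.

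We shall choose large constants $\ell_0$ and $K_0$, and then a starting point with $Q$ arbitrarily small. We show that $\ell$ falls to $\ell_0$ with probability at least $1/2$, and that $Q$ cannot be small where this happens.

### A. The starting point

Let $\varepsilon_1$ be very small. Apply Lemma 3 with $l$ large. Among the first $2J+1$ steps of the limiting orbit, some $J$ consecutive ones have $d\ge2d_0$. We obtain a point with $Q<\varepsilon_1$ and a level $n_0$ such that
$$|x|<h<\varepsilon_1,\qquad|\kappa-\kappa_*|<\varepsilon_1,$$
and the first $J$ steps from $n_0$ have $d\ge\frac32d_0$.

By Lemma 4, (B1) applies at level $n_0$ to $\theta$, $x+C\theta$, $\kappa+C\theta$ and $z$. With probability $1-O(\sqrt{\varepsilon_1})$, none of these moves by more than $\sqrt{\varepsilon_1}$, and $Q$ stays below $\sqrt{\varepsilon_1}$.

At the end of such a path $h\to0$, whereas $x$ almost surely has a nonzero limit. Indeed $\Pi_{n_0}\not\equiv0$, because $a_n\sim z/2$ and $|t_n|\asymp|\tilde t_n|\asymp|z|^{1-3^n}$ at infinity. The path therefore contains a point $z_0$ with $\rho_{n_0}=1/K_0$.

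At $z_0$, induction with Lemmas 5 and 6 extends the chain until $h>2\ell$. All its levels have $|x_n|\asymp|x_{n_0}|$ and $|\kappa_n-\kappa_{n_0}|\le C|x_{n_0}|$, with constants depending on $K_0$. For small $\varepsilon_1$, they lie within $\varepsilon/2$ of $(0,\kappa_*)$, and $\ell>\ell_0$.

Restart the path at $z_0$. By (B1), with probability $1-O(1/K_0)$ the variables at level $n_0$ never move by more than $|x_{n_0}(z_0)|/4$. On that event $\rho_{n_0}\le1$ and the first $J$ steps stay regular.

We stop the path and declare *failure* if this restriction is violated, if the path leaves $\Omega$, or if a monitored level ceases to be chiral. The monitored levels are specified next.

### B. One stage

A stage starts at a point with $\ell>\ell_0$. Put $U=e^\ell$, and let $N$ be the first level with $h_N>2\ell$, so that $h_N\le7\ell$. Monitor the levels $n_0,\dots,N$, and increase $N$ by one whenever $h_N$ falls to $2\ell$. The number $\ell$ is kept fixed during the stage.

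Apart from failure, the stage ends when

1. $|x_N|$ leaves $(U^{-1.1},U^{-0.9})$;
2. $h_N$ reaches $U^3$; or
3. $m$ or $z$ has moved by $U^{-1/2}$.

Let $\ell'$ be the value of $\ell$ at the endpoint. Lemma 7 applies throughout the stage, and Eq. (3) gives
$$m=w_N+O(U^{-2}),\qquad|\operatorname{Re}m|+\operatorname{Im}z\le CU^{-0.9}.\tag{14}$$

*Duration.* Between increases of $N$, the quantity $1/x_N$ is a martingale bounded by $2U^{1.1}$. By Eq. (11), each increase changes it by $\frac i3(4g_*-1)+O(\varepsilon)$, which is close to a fixed nonzero number. Optional stopping shows that the expected number of increases is at most $CU^{1.1}$.

Reaching the real axis would require infinitely many increases, so the stage almost surely ends before that. Since $h_N$ is a positive martingale, ending 2 has probability $O(\ell U^{-1.9})$. By Eq. (14) and (B2), ending 3 has probability $O(U^{-0.8})$.

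*Absence of drift.* Evaluate $r_k$ and $f_0$ at the real parameters $x=0$, $\kappa=\operatorname{Im}m$ and energy $\operatorname{Re}z$, taken at the start of the stage. Call these real numbers $\hat r_k$ and $\hat f_0$. Consider the harmonic function
$$\mathcal H_N=\log|x_N|+\sum_{n=n_0}^{N-1}\left[\Big(\sum_k\hat r_k\Big)\operatorname{Im}x_n-\frac{\hat f_0}{\sum_k|\hat r_k|}\operatorname{Im}\mathcal L_n\right].$$
By Lemma 7, $\mathcal H_N=\log|x_N|+O(1)$.

When $N$ increases, $|v|\asymp U^{-4}$, and $r_k,f_0$ are within $CU^{-1/2}$ of their hatted values. Up to $O(U^{-1.4})$,
$$\log|F|=\hat f_0\operatorname{Re}x-\Big(\sum_k\hat r_k\Big)\operatorname{Im}x,\qquad \operatorname{Im}\mathcal L=\Big(\sum_k|\hat r_k|\Big)\operatorname{Re}x .$$
These terms cancel in $\mathcal H_{N+1}-\mathcal H_N$. The expected total of the jumps is therefore $O(U^{-0.3})$, and optional stopping gives
$$|\mathbb E\ell'-\ell|\le C .\tag{15}$$
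Always $0.89\ell\le\ell'\le1.11\ell$, and ending 1 gives $|\ell'-\ell|\ge0.09\ell$.

*The monitored levels.* By (B2) and Lemma 7, their squared displacements during the stage satisfy
$$\mathbb E\sum_n\left(|\Delta x_n|^2+|\Delta\kappa_n|^2\right)\le C\ell U^{-1.8}\le e^{-\ell}.\tag{16}$$

### C. The contradiction

Repeat stages until a failure occurs or $\ell\le\ell_0$. Let $V(\ell)$ be either $\log\ell$ or $-1/\ell$, and let $P_{\rm f}$ be the conditional probability of failure in the current stage. For large $\ell_0$, Eq. (15) and Taylor's formula give
$$\mathbb EV(\ell')-V(\ell)\le c\,\ell V'(\ell)\left(P_{\rm f}-\tfrac12\right).$$
Sum this over the stages. The function $V$ is bounded below on $[0.89\ell_0,\infty)$, and $\mathbb E\sum P_{\rm f}\le1$. The choice $V=\log\ell$ shows that the number of stages is almost surely finite. The choice $V=-1/\ell$ shows that $\mathbb E\sum1/\ell\le C/\ell_0$, and hence $\mathbb E\sum e^{-\ell}\le Ce^{-\ell_0}$.

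Whenever the monitoring of a level begins, its $(x,\kappa)$ lies within $\varepsilon/2$ of $(0,\kappa_*)$, by Section V A or Eq. (14). While it is monitored, these variables are martingales. By Eq. (16) and Doob's inequality, the probability that some monitored level ceases to be chiral is at most $C\varepsilon^{-2}e^{-\ell_0}$.

The total probability of failure is thus at most
$$Q(z_0)+C/K_0+C\varepsilon^{-2}e^{-\ell_0},$$
which is below $1/2$ for suitable constants. With probability at least $1/2$, the path therefore reaches a point $z_1\in\Omega$ with $0.89\ell_0\le\ell\le\ell_0$.

At $z_1$, take the first level $N$ with $h_N>2\ell$. Its $|x|$ and $|v|$ are small, but bounded below in terms of $\ell_0$. Continue the path. Unless it leaves $\Omega$ first, $|x|$ or $|v|$ must change by a factor of two before the real axis is reached. Until then, Eqs. (3), (6) and (10) give
$$|\Psi_N|=2\kappa_*|x||v|\,(1+O(\varepsilon)),\qquad|\Psi_{N+1}|=2\kappa_*|x||v|^3\,(1+O(\varepsilon)).$$
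So $\Psi_N$ or $\Psi_{N+1}$ changes by at least a positive amount depending only on $\ell_0$. Lemma 2 then yields $Q(z_1)\ge q_0(\ell_0)>0$.

By the strong Markov property, $Q(z_0)\ge q_0(\ell_0)/2$. But $Q(z_0)\le\sqrt{\varepsilon_1}$, and $\varepsilon_1$ can be chosen arbitrarily small after $\ell_0$. This contradiction proves that $|\mathcal A|=0$. With Lemma 1, the theorem follows. ∎

## VI. Two-terminal transmission

Attach periodic leads to two corners of a level-$n$ cell, and take $E$ inside the band of the leads. Eliminating the leads and the interior leaves a $3\times3$ matrix with off-diagonal entries $t_n$ and $\tilde t_n$.

For almost every $E$, Lemma 1 now applies. The diagonal entries have nonzero limits, and the Green's function between the leads is $O(\tau_n)$. Hence the transmission coefficient satisfies
$$\mathcal T_n(E)\le C(E)\,e^{-c(E)3^n}$$
for all large $n$. By dominated convergence, its average over any fixed energy window tends to zero.

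Equation (11) also suggests why finite calculations indicate otherwise; the rest of this paragraph is heuristic. Near a matched energy, $1/x$ changes by about $-f(v)$ per generation, while the phase of $v$ triples. The simple poles of $f$ make this a Cauchy walk, which is only marginally recurrent. A small mismatch needs about $1/|x|$ generations to change appreciably. Until it grows, the hopping oscillates and the sample transmits well. The gaps would then appear only at sizes far beyond the fourth generation used for the transmission in Ref. [8].

## VII. Conclusion

The spectrum of the flux-threaded $b=3$ gasket has zero Lebesgue measure at every flux, so the sub-bands reported in Ref. [8] do not survive in the infinite lattice. The flat-band condition of that work does survive in a field, as the condition for a reflectionless chiral channel. Such channels persist only on a null set of energies.

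We have not separated the point spectrum from the singular continuous spectrum. Nor have we treated $b>3$, or a field whose flux through each hole is proportional to its area.
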